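\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\newcommand\E{\mathbb{E}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\rk}{rk}

\title{Long induced cycles in a percolated hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Evdokimov proved in 1969 that the hypercube $Q^d$ has an induced cycle through a positive proportion of its vertices. Recently, Anastos found a cycle of linear length, possibly with chords, in supercritical bond percolation on $Q^d$. We prove a common generalization. Keep each edge with probability $p$ and each vertex with probability $q$. If $pqd\to c\in(1,+\infty]$, the longest induced cycle has length of order $\min(c-1,1)^2\,q2^d$, with absolute implicit constants. The case $p=1$ settles the existence of cycles of linear length in supercritical site percolation on the hypercube. The proof is built on the depth-first exploration with reserved neighbors that Enriquez, Faraud, M\'enard and Noiry used for the configuration model.
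\end{abstract}

\section{Introduction}

This article deals with long chordless cycles in random subgraphs of the hypercube. A path or a cycle of a graph $G$ is \emph{induced} if the only edges of $G$ between its vertices are its own edges. The hypercube $Q^d$ has vertex set $\{0,1\}^d$. Two vertices are adjacent when they differ in a single coordinate, called the \emph{direction} of the edge. The induced cycles of $Q^d$ are the \emph{snake-in-the-box codes} of Kautz \cite{Kautz}. Theorem \ref{theo:main} shows that induced cycles occupy a positive proportion of a percolated hypercube throughout the supercritical phase, and it gives the order of this proportion.

\bigskip

The model is mixed percolation. Given $p,q\in(0,1]$, which may depend on $d$, each edge of $Q^d$ is open with probability $p$ and each vertex is open with probability $q$, all independently. We write $Q^d(p,q)$ for the graph formed by the open vertices and the open edges between them. It has about $q2^d$ vertices, and its mean degree is $pqd$. We make a single assumption:
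\begin{itemize}
\item The percolation is supercritical:
\[ pqd\underset{d\to+\infty}{\longrightarrow} c\in(1,+\infty]. \tag{{\bf A}} \]
\end{itemize}
The threshold $1$ cannot be lowered. If $c<1$, comparison with a subcritical branching process shows that all components have $O(d)$ vertices with high probability, that is, with probability tending to $1$.

\begin{theorem}\label{theo:main}
Assume {\bf (A)} and set $\eps=\min(c-1,1)$. Let $\mathcal H_d$ be the length of the longest induced cycle of $Q^d(p,q)$, and $\mathcal C_d$ the length of its longest cycle. Then
\[
\mathbb P\Big(10^{-9}\,\eps^2\,q2^d\;\le\;\mathcal H_d\;\le\;\mathcal C_d\;\le\;20\,\eps^2\,q2^d\Big)\underset{d\to+\infty}{\longrightarrow}1 .
\]
\end{theorem}

Two cases deserve to be spelled out. For bond percolation ($q=1$), the longest induced cycle has length $\Theta(\eps^22^d)$ when $p=(1+\eps)/d$, and length $\Theta(2^d)$ uniformly for $2/d\le p\le1$. For site percolation ($p=1$), the cycle is induced in $Q^d$ itself. Thus a random subset of $\{0,1\}^d$ of any density $q\ge(1+\eps)/d$ contains a snake-in-the-box code using a positive proportion of its points.

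\bigskip

For $p=q=1$, the linear order of $\mathcal H_d$ is a theorem of Evdokimov \cite{Evd}. It was found again by Wojciechowski \cite{Woj}, and better constants are due to Abbott and Katchalski \cite{AK} and to Taylor \cite{Taylor}. These explicit cycles do not survive percolation.

For $q=1$ and $p=c/d$, the existence of a cycle of linear length was a long-standing conjecture. After a bound of order $2^d/(d\log d)$ in \cite{DEKK}, it was proved for large $c$ in \cite{ADEKKL}, where a constant $q$ is also allowed. Anastos \cite{Anastos} then proved it for every $c>1$, with the sharp order $\eps^22^d$. These cycles may have chords. Since containing an induced cycle is not monotone in $p$, neither these results nor the case $p=1$ cover the intermediate values of $p$. For site percolation with $q=c/d$, the sizes of the components are known \cite{BKL,DKM}. We know of no earlier linear bound there, even for $\mathcal C_d$, and of no earlier linear bound on $\mathcal H_d$ in a percolated hypercube.

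In sparse Erd\H os--R\'enyi graphs, induced cycles of linear length go back to Frieze and Jackson \cite{FJ}; see \cite{DLKM} for pseudorandom graphs. The order $\eps^2$ also appears near criticality \cite{DGKshort}. For large mean degree $c$, however, the longest induced cycle covers a proportion of only about $2\log c/c$ of the vertices \cite{DGKhole}. By Theorem \ref{theo:main}, the usual analogy with the hypercube fails in that regime.

Our starting point is the algorithm of Enriquez, Faraud, M\'enard and Noiry \cite{EFMN}; a similar one appears in \cite{DGKshort}. It is a depth-first search that reserves all the unexplored neighbors of a vertex as soon as it visits this vertex, so that its ancestral lines are induced paths. In \cite{EFMN} the unexplored graph remains a configuration model, which leads to a fluid limit. The hypercube has no such property. We keep the algorithm and measure its progress with the cycle rank instead. This produces many induced paths of polynomial length, which we then join. The scheme of packing paths and then joining them is that of \cite{ADEKKL,Anastos}.

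\bigskip

Section \ref{sec:algorithm} describes the exploration and states Theorem \ref{theo:system}, on families of induced paths. Section \ref{sec:analysis} proves this theorem, first for bounded mean degree and then in general. Section \ref{sec:cycle} joins the paths and completes the proof of Theorem \ref{theo:main}. Section \ref{sec:comp} compares our construction with earlier ones.

\section{Exploring a graph along induced paths}\label{sec:algorithm}

Let $F$ be a finite graph. At each step of the exploration, its vertices are divided into three sets:
\begin{itemize}
\item the \emph{active} vertices, which consist of a list $(v_1,\dots,v_k)$ called the \emph{spine} and, for each $v_i$, of a list $\mathbf m_{v_i}$ of \emph{reserved} vertices;
\item the \emph{sleeping} vertices;
\item the \emph{retired} vertices.
\end{itemize}
Initially all vertices are sleeping. To \emph{visit} a vertex $v$ means to append it to the spine and to move all its sleeping neighbors to $\mathbf m_v$. The following rules are applied until every vertex is retired.
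\begin{enumerate}
\item If the spine is empty, take a sleeping vertex and visit it.
\item If the last vertex $v$ of the spine has $\mathbf m_v=\emptyset$, remove $v$ from the spine and retire it.
\item Otherwise, remove the first vertex of $\mathbf m_v$ from this list and visit it.
\end{enumerate}
This is the exploration of \cite[Section 2]{EFMN}, run on a graph given in advance. A visited vertex has no sleeping neighbor, and this has two consequences. First, no edge joins a retired vertex to a sleeping one. Second, the spine is an induced path. Indeed, $v_j$ slept until the visit of $v_{j-1}$, so it is not adjacent to $v_i$ for $i\le j-2$.

If the spine stays short, the active vertices therefore form small separators.

\begin{lemma}\label{lem:cut}
Suppose that $F$ has maximal degree at most $\Delta$ and no induced path with $\ell$ vertices. For every integer $s\ge1$, there is a set $Y$ of at most $(\Delta+1)\ell\,|V(F)|/s$ vertices such that all components of $F-Y$ have at most $s$ vertices.
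\end{lemma}

\begin{proof}
For $1\le i\le|V(F)|/s$, let $Y_i$ be the set of active vertices just after the $(is)$-th retirement, and let $Y=\bigcup_iY_i$. The spine has fewer than $\ell$ vertices, so $|Y_i|\le(\Delta+1)\ell$. Let $u,v\notin Y$, and suppose that $u$ is among the first $is$ retired vertices and $v$ is not. At the time defining $Y_i$, the vertex $u$ is retired and $v$ is sleeping, so they are not adjacent. Each component of $F-Y$ thus lies in a group of at most $s$ consecutively retired vertices.
\end{proof}

An \emph{$\ell$-system} of a graph is a family of disjoint induced paths, each with exactly $\ell$ vertices, with no edge between two different paths. Its \emph{volume} is its total number of vertices. Theorem \ref{theo:main} will be deduced from the following result.

\begin{theorem}\label{theo:system}
Fix $\eps\in(0,1]$ and an integer $K\ge1$. Suppose that $pqd\ge1+\eps$ and $d\le\ell\le d^K$. With high probability, $Q^d(p,q)$ contains an $\ell$-system of volume at least $10^{-6}\eps^2q2^d$.
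\end{theorem}

\section{Analysis of the exploration}\label{sec:analysis}

We first treat the case of bounded mean degree. In Sections \ref{sec:local} to \ref{sec:proofprop}, we fix $\eps\in(0,1]$ and set
\[
c=1+\eps,\qquad G=Q^m(p,q)\ \text{ with }\ pqm=c,\qquad N=q2^m .
\]
Estimates are taken as $m\to\infty$, and are uniform in $p$, $q$ and $\ell$. Note that $N\ge2^m/m$.

\begin{prop}\label{prop:sparse}
Fix $K\ge1$ and let $m\le\ell\le m^K$. With high probability, $G$ contains an $\ell$-system of volume at least $\eps^2N/13000$.
\end{prop}

The \emph{cycle rank} of a graph $F$ with $k$ components is $\rk(F)=|E(F)|-|V(F)|+k$. It is additive over components. Deleting an edge lowers it by at most $1$, and deleting vertices that lie on no cycle leaves it unchanged. We will see that $G$ has rank of order $\eps^3N$, and that removing a long path with its neighbors costs $O(\eps)$ per vertex of the path. On the other hand, Lemma \ref{lem:cut} will show that almost no rank remains once no long induced path is left.

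\subsection{Local structure and cycle rank}\label{sec:local}

Call a random variable \emph{local} if it has the form $\sum_{v\in Q^m}f_v$, where $|f_v|\le m^{O(1)}$ and $f_v$ only depends on the states of the vertices and edges within bounded Hamming distance of $v$. Its variance is at most $2^mm^{O(1)}=o(N^2)$. Hence \emph{a local variable is within $o(N)$ of its mean with high probability.}

Let $\mathcal T$ be a Galton--Watson tree with Poisson offspring distribution of mean $c$. The next lemma only uses that $pqm\to c$.

\begin{lemma}\label{lem:local}
Fix $L$ and $r$. Let $\sigma$ be a path of $Q^m$ with $L$ vertices whose edges have distinct directions. Conditionally on $\sigma\subset G$, the $r$-neighborhood of $\sigma$ in $G$ converges in total variation to the graph obtained by grafting on each vertex of $\sigma$ an independent copy of $\mathcal T$ cut at height $r$.
\end{lemma}

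\begin{proof}
Explore this neighborhood breadth-first, and stop if a new edge repeats a direction. Until then, the discovered vertices form a tree with distinct directions, which is an induced subgraph of $Q^m$. Suppose that $k$ directions have been used when a vertex $v$ is processed. Its neighbors in the $m-k$ other directions are adjacent to no other discovered vertex, so they have not been examined. They give $v$ a $\mathrm{Bin}(m-k,pq)$ number of children. Each remaining undiscovered neighbor is joined to $v$ with conditional probability at most $pq$. The exploration thus stops at $v$ with probability $O(k/m)$. Since the number of discovered vertices is tight, the lemma follows.
\end{proof}

Let $\theta$ be the survival probability of $\mathcal T$. It satisfies $c=-\ln(1-\theta)/\theta=\sum_{i\ge0}\theta^i/(i+1)$. Hence $\theta/2\le\eps\le\theta/(2-2\theta)$, and
\[
2\eps/3\le\theta\le2\eps .
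\]
We fix $r$ such that the probability $\theta_r$ that $\mathcal T$ reaches generation $r$ is at most $3\eps$.

Set $\Delta=\lceil1000\,\eps^{-3}\rceil$. Delete from $G$ the vertices of degree larger than $\Delta$, and let $H$ be the $2$-core of the remaining graph. Then $H$ is an induced subgraph of $G$ with all degrees between $2$ and $\Delta$.

\begin{lemma}\label{lem:rank}
With high probability, $\rk(H)\ge\eps^3N/50$.
\end{lemma}

\begin{proof}
With high probability, $G$ has $N+o(N)$ vertices and $cN/2+o(N)$ edges. For fixed $k$, the number of components with at most $k$ vertices is local. By Lemma \ref{lem:local}, its mean is $N\,\E[|\mathcal T|^{-1}\mathbf 1_{|\mathcal T|\le k}]+o(N)$. We use the classical identity $\E[|\mathcal T|^{-1}]=(1-\theta)-c(1-\theta)^2/2$, see \cite{ER}. Letting $k$ grow, we find that with high probability $\rk(G)/N$ is at least $o(1)$ plus
\[
\frac c2-1+(1-\theta)-\frac c2(1-\theta)^2
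=\theta\sum_{i\ge2}\Big(\frac1{i+1}-\frac1{2i}\Big)\theta^i
\ge\frac{\theta^3}{12}\ge\frac{2\eps^3}{81}.
\]
Deleting the vertices of large degree costs at most $\sum_v\deg(v)\mathbf 1_{\deg(v)>\Delta}$. This variable is local, and its mean is at most $\E\sum_v\deg(v)(\deg(v)-1)/\Delta\le4N/\Delta$. Passing to the $2$-core costs nothing. Finally, $2/81-4/1000>1/50$.
\end{proof}

\subsection{The cost of removing paths}

\begin{lemma}\label{lem:cost}
With high probability the following holds for every $\ell\ge m$ and every $\ell$-system of $H$. If $V$ is its volume and $X$ is the set of its vertices and of their neighbors in $H$, then
\[
\rk(H)\le\rk(H-X)+120\,\eps V+\eps^3N/200 .
\]
\end{lemma}

\begin{proof}
A \emph{fork} of a path $\sigma$ is a walk $(x,y,z)$ with $x\in\sigma$, $y\notin\sigma$ and $z\ne x$. For each path $P$ of the system and each neighbor $y\notin P$ of $P$ in $H$, choose one edge from $y$ to $P$ and delete all other edges at $y$. After these deletions, such vertices $y$ have degree at most $1$. Since the paths are induced, no cycle meets $X$ any more. Each deleted edge comes from a fork. Hence $\rk(H)-\rk(H-X)$ is at most the total number of forks in $H$ of the paths of the system.

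Fix $L$ such that $e^{-\eps L}\le\eps^3/300$. For a path $\sigma$ of $G$ with $L$ vertices, count its forks in $G$ that extend to a non-backtracking walk with $r$ further steps. Let $W(\sigma)$ be the minimum of this number and $L\Delta^2$. Since the degrees of $H$ lie between $2$ and $\Delta$, a path $\sigma\subset H$ has at most $W(\sigma)$ forks in $H$. Set
\[
\Sigma=\sum_\sigma\big(W(\sigma)-60\eps L\big)_+ ,
\]
where the sum is over the paths of $G$ with $L$ vertices. Each path of the system is covered by $\lceil\ell/L\rceil\le2\ell/L$ subpaths with $L$ vertices. The total number of forks is therefore at most $120\eps V+\Sigma$.

It remains to bound $\Sigma$. Let $Z$ be the number of individuals in the second generation of $\mathcal T$ that have descendants $r$ generations later. Since $c\le2$ and $e^u-1\le3.2\,u$ on $[0,2]$,
\[
\E\big[2^Z\big]=\exp\big(c(e^{c\theta_r}-1)\big)\le e^{39\eps}.
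\]
Let $\sigma$ have distinct directions, and condition on $\sigma\subset G$. By Lemma \ref{lem:local}, the bounded variable $W(\sigma)$ converges in law to a variable dominated by a sum of $L$ independent copies of $Z$. Using $u_+\le2^u$, we get
\[
\E\big[(W(\sigma)-60\eps L)_+\,\big|\,\sigma\subset G\big]\le2^{-60\eps L}e^{39\eps L}+o(1)\le e^{-2\eps L}+o(1).
\]
The mean number of paths of $G$ with $L$ vertices is at most $Nc^{L-1}\le Ne^{\eps L}$, and those that repeat a direction contribute $O(N/m)$. Thus $\E[\Sigma]\le Ne^{-\eps L}+o(N)$. Since $\Sigma$ is local, it is at most $\eps^3N/200$ with high probability.
\end{proof}

\subsection{Connected sets of polynomial size}

We now show that small connected subgraphs of $H$ are almost trees. The argument cannot rely on chords being closed, since $p$ may equal $1$. We show instead that most embeddings of a tree in $Q^m$ have few chords.

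\begin{lemma}\label{lem:tangled}
Fix $\eta\in(0,1)$ and an integer $K'\ge1$. Call $U\subset V(H)$ \emph{tangled} if $|U|\le m^{K'}$, the graph $H[U]$ is connected, and $\rk(H[U])>\eta|U|$. With high probability, the union of the tangled sets has $o(N)$ vertices.
\end{lemma}

\begin{proof}
For fixed $u$, a simple random walk on $Q^m$ is at a given vertex after $u$ steps with probability $O(m^{-u/2})$. Indeed, apart from at most $u$ prescribed directions, each direction that it uses must occur at least twice. Set $j=2K'+4$. For fixed $u\ge j$, the walk then ends within distance $1$ of a given set of size at most $m^{K'}$ with probability $O(1/m)$. Set also $h=\lceil2\Delta j/\eta\rceil$ and $b=\Delta^{h+1}$.

Let $T$ be a rooted plane tree with $k\le m^{K'}$ vertices and maximal degree at most $\Delta$. By averaging, there is a residue $a$ such that at most $jk/h$ vertices have depth congruent to one of $a+1,\dots,a+j$ modulo $h$. Call these vertices \emph{shallow}. Cutting $T$ at the vertices of depth $a$ modulo $h$ splits its edges into rooted subtrees, which we call \emph{bushes}. Each bush has height at most $h$ and at most $b$ vertices. Order them so that the first one contains the root of $T$, and each later one is rooted at a vertex of an earlier one. A vertex \emph{belongs} to the first bush that contains it. If it is not shallow and belongs to a bush other than the first, its depth in this bush exceeds $j$.

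Map $T$ to $Q^m$ by choosing the image of the root, and giving independent uniform directions to the edges. Call a bush \emph{bad} if one of the following holds:
\begin{itemize}
\item two of its edges have the same direction;
\item it is not the first bush, and a non-shallow vertex belonging to it is mapped within distance $1$ of the image of the earlier bushes.
\end{itemize}
Given the earlier bushes, a bush is bad with probability at most $C/m$, where $C$ depends only on $\Delta$, $\eta$ and $K'$.

Suppose that the map embeds $T$ as a spanning tree of $H[U]$ with $U$ tangled, and consider an edge of $H[U]$ outside this tree. If both its ends lie in one bush, that bush repeats a direction and is bad. Otherwise, the end belonging to the later bush is shallow, or that bush is bad. With $\beta$ the number of bad bushes, we obtain
\[
\eta k<\Delta\,(jk/h+b\beta),\qquad\text{so that}\qquad\beta\ge\gamma k,\quad\text{where }\gamma=\frac{\eta}{2\Delta b}.
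\]
This last inequality holds for a proportion at most $2^k(C/m)^{\gamma k}$ of the $2^mm^{k-1}$ maps. An injective map has its image in $G$ with probability $q(pq)^{k-1}$, and there are at most $4^k$ plane trees with $k$ vertices. The expected total size of the tangled sets is thus at most
\[
N\sum_{k\ge1}k\,\big(8c\,(C/m)^\gamma\big)^k=o(N).
\]
Markov's inequality concludes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sparse}}\label{sec:proofprop}

Take an $\ell$-system of $H$ that is maximal for inclusion. It is also an $\ell$-system of $G$. Define $V$ and $X$ as in Lemma \ref{lem:cost}. By maximality, $H-X$ has no induced path with $\ell$ vertices. Apply Lemma \ref{lem:cut} to $H-X$ with $s=m^{K+1}$. With high probability, it gives a set $Y$ of size $O(N/m)$ such that all components of $H-X-Y$ have at most $s$ vertices.

Use Lemma \ref{lem:tangled} with $K'=K+1$ and $\eta=\eps^3/200$. The tangled components have total rank $o(N)$, since degrees are bounded. The other components have total rank at most $\eta|V(G)|$. Restoring $Y$ adds at most $\Delta|Y|=o(N)$. Therefore $\rk(H-X)\le\eps^3N/200+o(N)$, and Lemmas \ref{lem:rank} and \ref{lem:cost} give
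\[
\frac{\eps^3N}{50}\le120\,\eps V+\frac{\eps^3N}{100}+o(N).
\]
Hence $V\ge\eps^2N/12000-o(N)$. \qed

\subsection{Proof of Theorem \ref{theo:system}}\label{sec:host}

When $pqd$ is large, deleting vertices at random would bring the mean degree back to $1+\eps$, but would lose a factor $pqd$ in volume. We avoid this loss by thinning a cube of smaller dimension, and filling a positive proportion of $Q^d$ with non-adjacent copies of the result. Set
\[
B=\Big\lfloor\sqrt{pqd/(1+\eps)}\Big\rfloor,\qquad m=\lfloor d/B\rfloor,\qquad\mu=\frac{1+\eps}{pqm}.
\]
Then $1\le B\le\sqrt d$, $m\ge\sqrt d-1$ and $1/4\le B\mu\le1+o(1)$. Moreover $\mu\le1$: this follows from the hypothesis if $B=1$, and from the bound on $B\mu$ otherwise.

Let $\Lambda\subset Q^m$ contain each vertex independently with probability $\mu$. Percolating the induced graph $Q^m[\Lambda]$ with parameters $(p,q)$ produces $Q^m(p,\mu q)$, whose mean degree is $1+\eps$. Since $m\le\ell\le m^{2K+1}$, Proposition \ref{prop:sparse} applies. By averaging over $\Lambda$, we may fix a deterministic set $\Lambda$ with two properties:
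\begin{itemize}
\item its density $\mu'=|\Lambda|/2^m$ is $(1+o(1))\mu$;
\item with probability $1-o(1)$, the percolation of $Q^m[\Lambda]$ contains an $\ell$-system of volume at least $\eps^2\mu q2^m/13000$.
\end{itemize}

\begin{lemma}\label{lem:host}
For large $d$, there is a set $\Gamma$ of at least $2^d/22$ vertices of $Q^d$ which is a union of copies of $Q^m[\Lambda]$, disjoint and with no edge of $Q^d$ between them.
\end{lemma}

\begin{proof}
Choose disjoint sets $I_1,\dots,I_B$ of $m$ coordinates each. Say that $i$ is \emph{lit} at $x$ if the restriction of $x$ to $I_i$ lies in $\Lambda$. Among the vertices at which $i$ is the only lit index, keep those whose coordinates outside $I_i$ have a sum of a prescribed parity. Choose this parity so as to keep at least half of them, and call the resulting set $\Gamma_i$. It is a union of copies of $\Lambda$, each obtained by fixing the coordinates outside $I_i$. Let $\Gamma=\bigcup_i\Gamma_i$.

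Let $x\in\Gamma_i$ and let $y$ be a neighbor of $x$. If they differ outside $I_i$, then $i$ is lit at $y$ and the parity is wrong, so $y\notin\Gamma$. If they differ inside $I_i$, no index other than $i$ is lit at $y$. Then $y$ is either in the same copy as $x$ or outside $\Gamma$. Finally,
\[
\frac{|\Gamma|}{2^d}\ge\frac12\,B\mu'(1-\mu')^{B-1}\ge\frac1{8e}-o(1)>\frac1{22}.\qedhere
\]
\end{proof}

By Markov's inequality, with high probability all but a proportion $o(1)$ of these copies contain an $\ell$-system as above. The union of these systems is an $\ell$-system of $Q^d(p,q)$. Its volume is at least $(1-o(1))\,\eps^2q|\Gamma|/13000\ge10^{-6}\eps^2q2^d$. \qed

\section{From induced paths to one induced cycle}\label{sec:cycle}

We now assume {\bf (A)} and write $G=Q^d(p,q)$. For large $d$ we have $pq\ge1/d$. Set
\[
n=d-3,\qquad\ell=d^{155},\qquad t=d^{36},\qquad\delta=10^{-6}\eps^2/4 .
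\]
We use four \emph{layers}, numbered from $0$ to $3$, obtained by setting the last three coordinates to $000$, $100$, $110$ and $111$. Only consecutive layers are adjacent. The vertex of layer $i$ with \emph{position} $x\in Q^n$ is denoted by $x^i$. Distances between positions are Hamming distances, and a ball of radius $u$ contains at most $d^u$ positions.

We use the following form of Chernoff's bound: a sum of independent indicators with mean at least $\lambda$ is smaller than $\lambda/2$ with probability at most $e^{-\lambda/8}$.

\subsection{Pieces and hubs}

Apply Theorem \ref{theo:system} to layer $0$, with $\eps/2$ in place of $\eps$. With high probability this layer contains an $\ell$-system of $M$ paths, where
\begin{equation}\label{eq:M}
M\ell\ge\delta q2^n .
\end{equation}
We orient these paths and call them \emph{pieces}. The first and last \emph{thirds} of a piece are its first and last $\lfloor\ell/3\rfloor$ vertices.

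Let $n_1=\lfloor\eps d/10\rfloor$, so that $pq(n-n_1)\ge1+\eps/2$ for large $d$. Split layer $3$ into subcubes by fixing the first $n_1$ coordinates. In each subcube, independently, choose uniformly a $t$-system of maximal volume. The paths so obtained are called \emph{hubs}, and $J$ denotes their number. By Theorem \ref{theo:system} and translation invariance, each vertex of layer $3$ lies on a hub with probability at least $\delta q/2$.

Changing three of the first $n_1$ coordinates of a position gives $\binom{n_1}3$ positions in distinct subcubes. None of them is on a hub with probability at most $\exp(-\delta q\binom{n_1}3/2)=e^{-\Omega(d^2)}$. With high probability, we can therefore assign to every position $x$ the position $\pi(x)$ of a hub vertex at distance at most $3$, with $\pi(x)=x$ if $x^3$ is on a hub. We fix a geodesic of $Q^n$ from $x$ to $\pi(x)$. The \emph{cell} of a hub is the set of positions sent into it by $\pi$. Each cell has between $t$ and $td^3$ elements, so
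\begin{equation}\label{eq:J}
Jt\le2^n\le Jtd^3 .
\end{equation}

From now on we condition on layers $0$ and $3$, and on the choices above. We consider two kinds of walks, which follow the chosen geodesics in layer $2$.
\begin{itemize}
\item If $x^0$ lies on a piece, its \emph{ramp} is $x^0,x^1,x^2,\dots,\pi(x)^2,\pi(x)^3$. It has at most $6$ edges, and is present in $G$ with probability at least $(pq)^6\ge d^{-6}$.
\item If $xy$ is an edge of $Q^n$ between two different cells, its \emph{bridge} is
\[\pi(x)^3,\pi(x)^2,\dots,x^2,y^2,\dots,\pi(y)^2,\pi(y)^3 .\]
It has at most $9$ edges, and is present in $G$ with probability at least $d^{-9}$.
\end{itemize}
Let $\mathscr G$ be the graph on the hubs in which two hubs are adjacent if a present bridge joins them.

\begin{lemma}\label{lem:expansion}
With high probability:
\begin{enumerate}
\item in every piece, the first and the last third each contain at least $\ell/(7d^{12})$ vertices whose ramp is present;
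\item every set $\mathcal S$ of hubs with $\min(|\mathcal S|,J-|\mathcal S|)\ge Jd^{-17}$ has at least $J/t$ neighbors in $\mathscr G$ outside $\mathcal S$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a given third, choose greedily at least $\lfloor\ell/3\rfloor d^{-6}$ positions at mutual distance at least $7$. Their ramps are disjoint, hence present independently. Chernoff's bound and a union bound over at most $2^d$ thirds give the first point.

For the second point, let $A$ be the union of the cells of $\mathcal S$. By the edge-isoperimetric inequality of the hypercube \cite{Harper}, the number of edges $xy$ with $x\in A$ and $y\notin A$ is at least $\min(|A|,2^n-|A|)\ge Jtd^{-17}$. Choose greedily at least $Jtd^{-26}$ of them whose ends $x$ are at mutual distance at least $9$. A bridge stays within distance $4$ of $x$, so the chosen bridges are disjoint. The mean number of present ones is at least $Jtd^{-35}=Jd$. Except with probability $e^{-Jd/8}$, at least $Jd/2\ge J$ of them are present. They end at distinct vertices, so they reach at least $J/t$ hubs outside $\mathcal S$. We conclude with a union bound over the $2^J$ sets $\mathcal S$.
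\end{proof}

We assume that both properties hold. A \emph{connection} from a piece $P$ to another piece $P'$ consists of:
\begin{itemize}
\item a path of $\mathscr G$ with at most $2t+1$ hubs;
\item a present ramp from the last third of $P$ to the first of these hubs;
\item a present ramp from the first third of $P'$ to the last of these hubs.
\end{itemize}

\begin{lemma}\label{lem:connect}
Let $\mathcal F$ be a set of at most $J/(2t)$ hubs. Let $\mathcal A$ and $\mathcal B$ be disjoint families of at least $M/20$ pieces each. There is a connection from a piece of $\mathcal A$ to a piece of $\mathcal B$ that uses no hub of $\mathcal F$.
\end{lemma}

\begin{proof}
By \eqref{eq:M} and \eqref{eq:J}, we have $M\ell\ge\delta Jt/d$. The number of hubs reached by present ramps from the last thirds of $\mathcal A$ is thus at least
\[
\frac M{20}\cdot\frac\ell{7d^{12}}\cdot\frac1{td^3}\ge\frac{\delta J}{140\,d^{16}}\ge2Jd^{-17}.
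\]
Let $\mathcal S_0$ be the set of those that are not in $\mathcal F$, so that $|\mathcal S_0|\ge Jd^{-17}$. Let $\mathcal S_i$ be the set of hubs within distance $i$ of $\mathcal S_0$ in $\mathscr G-\mathcal F$. As long as $|\mathcal S_i|\le J/2$, Lemma \ref{lem:expansion} gives $|\mathcal S_{i+1}|\ge|\mathcal S_i|+J/(2t)$. Hence $|\mathcal S_t|>J/2$. The same holds when starting from the first thirds of $\mathcal B$, and the two resulting sets intersect.
\end{proof}

\subsection{A depth-first exploration of the pieces}

We run a second exploration, in which the spine is a list of pieces. Each step removes a whole neighborhood from further use, as in the search for $m$-induced paths in \cite[Section 5]{EFMN}. Initially all pieces are sleeping, and the set $\mathcal F$ of forbidden hubs is empty.
\begin{enumerate}
\item If the spine is empty, move a sleeping piece to it.
\item If some connection avoiding $\mathcal F$ leads from the last piece of the spine to a sleeping piece, record it and append that piece to the spine. Then add to $\mathcal F$ every hub at Hamming distance at most $7$ from a hub of this connection.
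\item Otherwise, retire the last piece of the spine.
\end{enumerate}
Each connection forbids at most $(2t+1)td^7\le3t^2d^7$ hubs. There are at most $M$ connections, and $M\le2^n/\ell\le Jtd^3/\ell$. At all times, therefore,
\[
|\mathcal F|\le3Jt^3d^{10}/\ell=3Jd^{-37}\le J/(2t).
\]

The number of sleeping pieces minus the number of retired pieces decreases by one at each step. Stop when it vanishes. The set $\mathcal F$ only grows and the sleeping set only shrinks, so no connection avoiding $\mathcal F$ leads from a retired piece to a sleeping one. By Lemma \ref{lem:connect}, there are fewer than $M/20$ pieces of each kind. The spine thus contains more than $9M/10$ pieces.

Apply Lemma \ref{lem:connect} once more, from the last $\lceil M/20\rceil$ pieces of the spine to the first $\lceil M/20\rceil$. We obtain a cyclic sequence of at least $3M/4$ distinct pieces, with a connection from each to the next. Hubs used by different connections are at distance at least $8$.

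\subsection{Proof of Theorem \ref{theo:main}}

Consider one of these connections, with ramps starting at $x^0$ and $y^0$. Let $U$ be the set of vertices of its two ramps, of its hubs, and of one present bridge between each two consecutive hubs. The graph $G[U]$ is connected. We take a shortest path from $x^0$ to $y^0$ in $G[U]$, which is an induced path of $G$. In each piece of the cyclic sequence, we keep the subpath from the incoming ramp to the outgoing ramp. It has at least $\ell/3$ vertices.

We claim that these paths together form an induced cycle.
\begin{itemize}
\item The pieces form an $\ell$-system, so no chord has both ends in layer $0$.
\item The set $U$ meets layer $0$ only in $x^0,y^0$, and layer $1$ only in $x^1,y^1$. An inner vertex of the connecting path therefore has no neighbor in layer $0$ other than $x^0$ or $y^0$. Since this path is induced, no chord joins it to layer $0$.
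\item All positions of $U$ are within distance $3$ of the hubs of the connection. Positions used by different connections are thus at distance at least $2$, and the corresponding paths are disjoint and non-adjacent.
\end{itemize}
By \eqref{eq:M}, the length of this cycle is at least $M\ell/4\ge\delta q2^d/32\ge10^{-9}\eps^2q2^d$.

It remains to prove the upper bound. If $c\ge2$, then $\eps=1$, and with high probability $G$ has fewer than $2q2^d$ vertices. If $c<2$, take $r$ with $\theta_r\le3\eps$ as in Section \ref{sec:local}. From a vertex on a cycle start two non-backtracking walks of length $r+1$ with different first steps. The number of vertices with this property is local. By Lemma \ref{lem:local}, its mean divided by $q2^d$ tends to
\[
\mathbb P\big(\mathrm{Poisson}(c\theta_r)\ge2\big)\le(c\theta_r)^2/2\le18\eps^2 .
\]
Hence $\mathcal C_d\le20\eps^2q2^d$ with high probability. \qed

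\section{Comparison with earlier constructions}\label{sec:comp}

The closest result is that of Anastos \cite{Anastos}. He also takes a maximal packing in the $2$-core, which is what yields the order $\eps^2$, and joins the paths through their outer thirds using other subcubes. His paths come from expansion estimates for bond percolation at $p=(1+\eps)/d$, and chords play no role. Here the exploration of Section \ref{sec:algorithm} provides induced paths. Lemma \ref{lem:tangled} and the hubs make no distinction between site and bond percolation, and Lemma \ref{lem:host} removes any upper bound on the mean degree.

Several ingredients have older roots. Separating a graph with the neighborhood of an induced path is in the spirit of Gy\'arf\'as's path argument \cite{Gyarfas}. Playing global density against local sparsity was used by Krivelevich \cite{Kriv} to find expanders. The combination of blocks and parities in Lemma \ref{lem:host} resembles the construction of Chung, F\"uredi, Graham and Seymour \cite{CFGS}. Linking large, well-spread clusters by a union bound over their bipartitions goes back to Ajtai, Koml\'os and Szemer\'edi \cite{AKS}. Stopping a depth-first search when the retired and sleeping sets have equal sizes is the argument of \cite{BKS}.

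Theorem \ref{theo:main} determines the order of $\mathcal H_d$, but not a leading constant. We have not optimized the factor $10^{-9}$, and for $p=q=1$ the explicit constructions of \cite{AK,Taylor} are much longer. We do not know whether $\mathcal H_d/(q2^d)$ converges in probability when $pqd$ tends to a finite limit $c>1$.

\begin{thebibliography}{99}\small

\bibitem{AK} H.~L. Abbott and M.~Katchalski. On the construction of snake in the box codes. \emph{Utilitas Math.}, 40:97--116, 1991.

\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi. Largest random component of a $k$-cube. \emph{Combinatorica}, 2:1--7, 1982.

\bibitem{Anastos} M.~Anastos. Linear-length cycles in the supercritical percolated hypercube. arXiv:2611.05634, 2026.

\bibitem{ADEKKL} M.~Anastos, S.~Diskin, J.~Erde, M.~Kang, M.~Krivelevich and L.~Lichev. Nearly spanning cycle in the percolated hypercube. arXiv:2505.04436, 2025.

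\bibitem{BKS} I.~Ben-Eliezer, M.~Krivelevich and B.~Sudakov. The size Ramsey number of a directed path. \emph{J. Combin. Theory Ser. B}, 102:743--755, 2012.

\bibitem{BKL} B.~Bollob\'as, Y.~Kohayakawa and T.~{\L}uczak. On the evolution of random Boolean functions. In \emph{Extremal Problems for Finite Sets}, Bolyai Soc. Math. Stud. 3, 1994.

\bibitem{CFGS} F.~R.~K. Chung, Z.~F\"uredi, R.~L. Graham and P.~Seymour. On induced subgraphs of the cube. \emph{J. Combin. Theory Ser. A}, 49:180--187, 1988.

\bibitem{DEKK} S.~Diskin, J.~Erde, M.~Kang and M.~Krivelevich. Isoperimetric inequalities and supercritical percolation on high-dimensional graphs. \emph{Combinatorica}, 44:741--784, 2024.

\bibitem{DKM} S.~Diskin, M.~Krivelevich and I.~Markbreit. Supercritical site percolation on regular graphs. arXiv:2603.19038, 2026.

\bibitem{DLKM} S.~Diskin, L.~Lichev, M.~Krivelevich and I.~Markbreit. Long induced cycles in pseudorandom graphs. arXiv:2609.06176, 2026.

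\bibitem{DGKshort} N.~Dragani\'c, S.~Glock and M.~Krivelevich. Short proofs for long induced paths. \emph{Combin. Probab. Comput.}, 31, 2022.

\bibitem{DGKhole} N.~Dragani\'c, S.~Glock and M.~Krivelevich. The largest hole in sparse random graphs. \emph{Random Structures Algorithms}, 61, 2022.

\bibitem{EFMN} N.~Enriquez, G.~Faraud, L.~M\'enard and N.~Noiry. Long induced paths in a configuration model. arXiv:2106.11130, 2021.

\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi. On the evolution of random graphs. \emph{Publ. Math. Inst. Hungar. Acad. Sci.}, 5:17--61, 1960.

\bibitem{Evd} A.~A. Evdokimov. Maximal length of a chain in a unit $n$-dimensional cube. \emph{Mat. Zametki}, 6:309--319, 1969.

\bibitem{FJ} A.~M. Frieze and B.~Jackson. Large holes in sparse random graphs. \emph{Combinatorica}, 7:265--274, 1987.

\bibitem{Gyarfas} A.~Gy\'arf\'as. Problems from the world surrounding perfect graphs. \emph{Zastos. Mat.}, 19:413--441, 1987.

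\bibitem{Harper} L.~H. Harper. Optimal assignments of numbers to vertices. \emph{J. Soc. Indust. Appl. Math.}, 12:131--135, 1964.

\bibitem{Kautz} W.~H. Kautz. Unit-distance error-checking codes. \emph{IRE Trans. Electronic Computers}, EC-7:179--180, 1958.

\bibitem{Kriv} M.~Krivelevich. Finding and using expanders in locally sparse graphs. \emph{SIAM J. Discrete Math.}, 32:611--623, 2018.

\bibitem{Taylor} T.~Taylor. Constructing longer snakes and improved asymptotic bounds in hypercubes. arXiv:2609.27483, 2026.

\bibitem{Woj} J.~Wojciechowski. A new lower bound for snake-in-the-box codes. \emph{Combinatorica}, 9:91--99, 1989.

\end{thebibliography}

\end{document}
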